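\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Df}{Definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{Qn}{Question}
\newtheorem{Rk}{Remark}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ol}{\overline}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
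\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Cancellation of countably many variables]{Cancellation of countably many variables\\ for complex function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complex sixfolds whose function fields become purely transcendental after adjoining countably many variables, but whose stable birational classes are independent, even after multiplication by an arbitrary variety. As a consequence, the countable form of Zariski cancellation fails for every function field over $\C$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper settles, over the complex numbers, the form of Zariski's cancellation problem in which infinitely many variables are adjoined.

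Let $K$ and $L$ be finitely generated extensions of $\C$. They are \emph{stably isomorphic} if $K(t_1,\dots,t_m)\simeq L(t_1,\dots,t_n)$ over $\C$ for some $m,n$. The classical problem asks whether the variables can be cancelled when $m=n$. It has a negative answer \cite{BCTSS}.

\begin{theorem}[Beauville, Colliot-Th\'el\`ene, Sansuc, Swinnerton-Dyer]\label{t:bctss}
There is an extension $K/\C$ of transcendence degree $3$ which is not purely transcendental, while $K(t_1,t_2,t_3)$ is.
\end{theorem}

Stable isomorphism is therefore the most that one can hope to recover after adjoining variables. We ask whether it can still be recovered when their number is infinite.

\begin{Df}
For a field $K$, put $K_\infty=K(t_1,t_2,\dots)$. Two extensions $K,L$ of a field $k$ are \emph{countably isomorphic} if $K_\infty\simeq L_\infty$ over $k$. A $k$-variety $X$ is \emph{countably rational} if $k(X)$ is countably isomorphic to $k$.
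\end{Df}

Since $K$ and $L$ are finitely generated, an isomorphism $K_\infty\simeq L_\infty$ gives a chain
\[K\subset L(t_1,\dots,t_{n_1})\subset K(t_1,\dots,t_{n_2})\subset L(t_1,\dots,t_{n_3})\subset\cdots,\]
and the problem is whether the isomorphism can be chosen so that one of these inclusions is an equality. The main case is $L=\C$: is a countably rational complex variety stably rational? We know no printed source for this question. The usual obstructions do not apply to it. Indeed a countably rational variety is retract rational (Lemma \ref{l:retract}), so unramified cohomology, zero-cycles and $R$-equivalence do not distinguish it from a point.

Our examples are as follows. Let
\[F(x,y,u)=\sum_{j=0}^5 f_j(x,y)\,u^j,\qquad \deg f_j\le 5,\quad f_5\neq 0,\]
be an irreducible polynomial. Let $X_F$ be the component dominating the $(x,y)$-plane of the hypersurface
\[\Res_u\bigl(F,\ z_0+z_1u+\dots+z_4u^4\bigr)=f_5^4\]
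in $\A^7$. This is a sixfold. Its generic fibre over the plane is the norm one torus of the quintic extension of $\C(x,y)$ defined by $F$. We call a family $(F_i)_{i\in I}$ \emph{generic} if the coefficients of the $F_i$ (there are $126$ for each $i$), taken all together, are algebraically independent over $\Q$. There are generic families with $|I|=2^{\aleph_0}$.

\begin{theorem}\label{t:main}
Let $(F_i)_{i\in I}$ be a generic family, and put $X_i=X_{F_i}$.
\begin{itemize}
\item[(1)] Each $X_i$ is countably rational.
\item[(2)] Let $W$ be any complex variety, and let $a_i,b_i\ge 0$ be integers, almost all zero. If
\[W\times\prod_i X_i^{a_i}\quad\text{and}\quad W\times\prod_i X_i^{b_i}\]
are stably birational, then $a_i=b_i$ for all $i$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:main}
Let $K$ be any finitely generated extension of $\C$, of transcendence degree $d$. There are $2^{\aleph_0}$ finitely generated extensions of $\C$ of transcendence degree $d+6$ which are all countably isomorphic to $K$, and which are stably isomorphic neither to $K$ nor to one another.
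\end{corollary}

\begin{Rk}
By Theorem \ref{t:main} (2), the $X_i$ generate a free abelian subgroup of the group completion of the monoid of stable birational classes. Thus infinitely many variables absorb these varieties, whereas no variety $W$ absorbs any of them. The variety $W$ is allowed to depend on the $F_i$, and need not be rationally connected.
\end{Rk}

The closest earlier work is \cite{RR}, which obtains by degeneration complex varieties that are retract rational and not stably rational. The special case of Theorem \ref{t:main} (2) asserting that one $X_i$ is not stably rational gives another such variety. We claim no priority for this, nor for the idea of separating the two notions by degeneration, although our proof does not use the results of \cite{RR}. Other steps in the hierarchy of rationality properties are separated in \cite{FL}. The new statements here are the failure of countable cancellation for every $K$, and the independence after multiplication by an arbitrary $W$.

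Part (1) of Theorem \ref{t:main} is short. It combines a theorem of Colliot-Th\'el\`ene and Sansuc on tori \cite{CTSflasque} with the Eilenberg swindle, familiar from the theory of projective modules \cite{Bass}. For part (2) we use the specialization homomorphism of Nicaise and Shinder \cite{NS} (see also \cite{KT,NO}). Knowing that a specialization is non-trivial is not enough, since we must be able to cancel the unknown contribution of $W$. We therefore extract from the Picard class of Manin and Voskresenski\u{\i} a multiplicative stable birational invariant with values in a polynomial ring (\S\ref{s:invariant}), and compute it on a degeneration of $X_F$ (\S\ref{s:degeneration}). A further difficulty is that a birational map may move the maximal rationally connected quotient of $W$ by an automorphism of infinite order. In \S\ref{s:proof} we iterate this automorphism and compare degrees.

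We end this introduction with two questions that our method leaves open.

\begin{Qn}
Is every retract rational complex variety countably rational?
\end{Qn}

\begin{Qn}
What is the least dimension of a countably rational complex variety which is not stably rational? It is at least $3$ by Castelnuovo's theorem, and at most $6$ by Theorem \ref{t:main}.
\end{Qn}

\subsection*{Notation and conventions}
All fields have characteristic $0$. For a field $\kappa$ we write $\Gamma_\kappa=\Gal(\ol\kappa/\kappa)$. A variety is a geometrically integral separated scheme of finite type over a field. We call it \emph{rationally connected} if a smooth projective model of it is geometrically rationally connected. We write $V\sim V'$ if $V$ and $V'$ are stably birational, $\SB_\kappa$ for the monoid of stable birational classes of $\kappa$-varieties under products, and $\Z[\SB_\kappa]$ for its monoid ring. The terminology on lattices is explained in Appendix \ref{s:lattices}.

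\section{Norm one tori and countable rationality}

\subsection{The swindle}

\begin{lemma}\label{l:swindle}
Let $V$ and $V'$ be $\kappa$-varieties such that $V\times V'$ is stably rational. Then $V$ is countably rational.
\end{lemma}

\begin{proof}
After multiplying $V'$ by an affine space, we may assume that $V\times V'$ is rational of positive dimension. Let $L$ be the union of the function fields of the finite partial products of
\[V\times V'\times V\times V'\times\cdots.\]
Grouping the factors as $(V\times V')\times(V\times V')\times\cdots$ gives $L\simeq\kappa_\infty$. Grouping them as $V\times(V'\times V)\times(V'\times V)\times\cdots$ gives $L\simeq\kappa(V)_\infty$.
\end{proof}

\begin{lemma}\label{l:retract}
A countably rational complex variety $X$ is retract rational. In particular it is unirational, hence rationally connected.
\end{lemma}

\begin{proof}
Write $\C(X)_\infty=\C(s_1,s_2,\dots)$ with algebraically independent $s_i$. For suitable $m$ and $n$ we have
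\[\C(X)\subset\C(s_1,\dots,s_m)\subset\C(X)(t_1,\dots,t_n).\]
These inclusions give dominant maps $X\times\A^n\dashrightarrow\A^m\dashrightarrow X$ whose composite is the projection. Restricting to $X\times\{c\}$ for a general $c\in\C^n$, we factor the identity of a dense open subset of $X$ through an open subset of $\A^m$.
\end{proof}

\subsection{The Picard class}\label{ss:picard}
Let $V$ be a rationally connected $\kappa$-variety, and let $V^c$ be a smooth projective model of $V$. Then $\Pic(V^c_{\ol\kappa})$ is a $\Gamma_\kappa$-lattice. We denote its similarity class by $p(V)$. We use the following standard facts.
\begin{itemize}
\item[(P1)] The class $p(V)$ depends only on the stable birational class of $V$ \cite[Proposition 2.A.1]{CTSdescente}.
\item[(P2)] We have $p(V\times V')=p(V)\oplus p(V')$. For a field extension $\kappa'/\kappa$, the class $p(V_{\kappa'})$ is the pull-back of $p(V)$ along $\Gamma_{\kappa'}\to\Gamma_\kappa$.
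\end{itemize}
Both assertions of (P2) follow from $H^1(V^c,\sO)=0$.

\subsection{Quintic extensions}
For an extension $E/\kappa$ of degree $5$, let $T_E$ be the $4$-dimensional torus defined by $N_{E/\kappa}(z)=1$. We say that $E/\kappa$ is \emph{full} if its Galois closure has group $\fS_5$. In this case the character lattice $J$ of $T_E$ is given by the exact sequence
\begin{equation}\label{eq:J}
0\to\Z\to\Z[\fS_5/\fS_4]\to J\to 0.
\end{equation}

\begin{thm}\label{t:tori}
Let $E/\kappa$ be a field extension of degree $5$.
\begin{enumerate}
\item There is a $\kappa$-torus $T'$ such that $T_E\times T'$ is stably rational.
\item If $E/\kappa$ is full, then $T_E$ is not stably rational.
\end{enumerate}
\end{thm}

Here (1) is \cite[Proposition 9.1]{CTSflasque}, which holds in every prime degree. Part (2) is due to Le Bruyn \cite{LB}; see also \cite[Theorem 4.3]{Endo}.

\begin{cor}\label{c:nu-torus}
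If $E/\kappa$ is full, then $\nu(p(T_E))=1$, where $\nu$ is as in Definition \ref{d:nu}.
\end{cor}

\begin{proof}
If a torus $T$ is split by a Galois extension with group $G$, then $p(T)$ is represented by a $G$-lattice, and $p(T)=0$ if and only if $T$ is stably rational (\cite[Proposition 6]{CTStores}, \cite[\S4]{Vos}). So $p(T_E)$ is represented by an $\fS_5$-lattice $\Phi$, which is not similar to $0$ by Theorem \ref{t:tori} (2). By Theorem \ref{t:tori} (1), together with (P1) and (P2), $\Phi$ is a direct summand of a permutation $\Gamma_\kappa$-lattice. Hence
\[H^1(\fS_5,\Phi)=H^1(\Gamma_\kappa,\Phi)=0.\]
We conclude by Lemma \ref{l:essential} and Proposition \ref{p:nu} (2).
\end{proof}

The Picard class disappears on the total space of a pencil of such tori.

\begin{prop}\label{p:pencil}
Let $E/\kappa(w)$ be an extension of degree $5$ such that $E\otimes_\kappa\ol\kappa$ is a full field extension of $\ol\kappa(w)$. Let $V$ be a $\kappa$-variety with function field $\kappa(w)(T_E)$. Then $V$ is rationally connected and $p(V)=0$.
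\end{prop}

\begin{proof}
By Theorem \ref{t:tori} (1), $V$ is unirational, hence rationally connected. Extend $T_E$ to a torus $V^\circ$ over a dense open subset $C\subset\A^1_\kappa$. By (P1) we may take for $V$ a smooth projective compactification of $V^\circ$. Let a bar denote base change to $\ol\kappa$, and let $\Div_\infty$ be the permutation lattice of divisors on $\ol V$ supported outside $\ol V{}^\circ$. There is an exact sequence
\begin{equation}\label{eq:units}
0\to\sO(\ol V{}^\circ)^\times/\ol\kappa^\times\to\Div_\infty\to\Pic\ol V\to\Pic\ol V{}^\circ\to 0.
\end{equation}

Put $L=\ol\kappa(w)$ and let $T$ be the generic fibre of $\ol V{}^\circ\to\ol C$. By \cite[Lemmes 6.5 and 6.9]{San},
\[\sO(T)^\times/L^\times=J^{\fS_5},\qquad \Pic T=H^1(\fS_5,J).\]
From \eqref{eq:J} we get $J^{\fS_5}=0$ and
\[H^1(\fS_5,J)=\Ker\bigl(\Hom(\fS_5,\Q/\Z)\to\Hom(\fS_4,\Q/\Z)\bigr)=0.\]
The closed fibres of $\ol V{}^\circ\to\ol C$ are integral principal divisors. It follows that $\Pic\ol V{}^\circ=0$, and that every unit of $\ol V{}^\circ$ comes from $\ol C$. Taking divisors on $\A^1_{\ol\kappa}$, we identify the first term of \eqref{eq:units} with the permutation lattice $Q$ whose basis is $(\A^1\setminus C)(\ol\kappa)$.

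The unit section $C\to V^\circ$ extends to a morphism $e:\A^1_\kappa\to V$. Pull-back of divisors gives an equivariant map $e^*:\Div_\infty\to Q$. It is left inverse to $Q\to\Div_\infty$, because $e$ is a section over $C$. Therefore $\Pic\ol V\oplus Q\simeq\Div_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (1)}
Let $F$ have algebraically independent coefficients. Its bihomogenization defines a smooth ample divisor in $\P^2\times\P^1$, so $F$ is irreducible. It thus defines an extension $E$ of degree $5$ of $\kappa=\C(x,y)$, and $\C(X_F)=\kappa(T_E)$. By Theorem \ref{t:tori} (1) and Lemma \ref{l:swindle},
\[\C(X_F)_\infty\simeq\kappa_\infty\simeq\C_\infty.\qed\]

\section{A multiplicative stable birational invariant}\label{s:invariant}

\subsection{Construction}
Let $V$ be a complex variety. There is a unique intermediate field $\C\subset\kappa_V\subset\C(V)$ with the following two properties:
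\begin{itemize}
\item[(i)] $\kappa_V$ is the function field of a non-uniruled variety (possibly a point);
\item[(ii)] $\C(V)$ is the function field of a rationally connected $\kappa_V$-variety $V_\eta$.
\end{itemize}
It is the function field of the maximal rationally connected quotient of $V$; see \cite[IV.5]{Kol} and \cite[Corollary 1.4]{GHS}.

\begin{defn}
Let $\delta(V)$ be the transcendence degree of $\kappa_V$ over $\C$, and put $\nu(V)=\nu(p(V_\eta))$. Let $\chi(V)$ be the Euler characteristic of the structure sheaf of a smooth projective model of $V$. We set
\[\mu(V)=\chi(V)\,r^{\delta(V)}s^{\nu(V)}\in\Z[r,s].\]
\end{defn}

\begin{prop}\label{p:mu}
We have $\mu(V)=1$ if $V$ is rationally connected, and $\mu$ extends to a ring homomorphism $\Z[\SB_\C]\to\Z[r,s]$.
\end{prop}

\begin{proof}
The three integers $\chi,\delta,\nu$ are birational invariants; for $\nu$ we use the uniqueness of $\kappa_V$, (P1) and Proposition \ref{p:nu} (1). If $V$ is rationally connected, then $\chi(V)=1$ and $\kappa_V=\C$, so $\mu(V)=1$. This applies to projective spaces. It therefore remains to prove that $\mu(V_1\times V_2)=\mu(V_1)\mu(V_2)$.

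The K\"unneth formula deals with $\chi$. Put $\kappa_i=\kappa_{V_i}$, and let $\kappa$ be the fraction field of $\kappa_1\otimes_\C\kappa_2$. Products of non-uniruled varieties are non-uniruled, and products of rationally connected varieties are rationally connected. Hence
\[\kappa_{V_1\times V_2}=\kappa,\qquad (V_1\times V_2)_\eta=(V_{1,\eta})_\kappa\times_\kappa(V_{2,\eta})_\kappa.\]
In particular $\delta$ is additive. If $\kappa_i'/\kappa_i$ are finite Galois extensions, then $\kappa_1'\otimes_\C\kappa_2'$ is a domain, since $\C$ is algebraically closed. Thus $\Gamma_\kappa\to\Gamma_{\kappa_1}\times\Gamma_{\kappa_2}$ is surjective. The additivity of $\nu$ now follows from (P2) and Proposition \ref{p:nu} (3).
\end{proof}

\subsection{Specialization}
Let $\Omega=\bigcup_n\C((\tau^{1/n}))$ be the field of Puiseux series. A \emph{semistable model} of an $\Omega$-variety $V$ is a regular flat projective scheme $\sX$ over some $\C[[\tau^{1/n}]]$ such that $\sX_\Omega$ is a variety birational to $V$, and such that the special fibre is a reduced divisor $\sum_{a\in A}E_a$ with strict normal crossings. Such a model always exists, by resolution of singularities and semistable reduction \cite{KKMS}. For $\emptyset\ne A'\subset A$, let $[E_{A'}]\in\Z[\SB_\C]$ be the sum of the classes of the components of $\bigcap_{a\in A'}E_a$.

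\begin{thm}[Nicaise--Shinder \cite{NS}; see also {\cite[\S3]{NO}}]\label{t:vol}
There is a ring homomorphism $\Vol:\Z[\SB_\Omega]\to\Z[\SB_\C]$ such that, for every $\Omega$-variety $V$ and every semistable model of $V$,
\[\Vol(V)=\sum_{\emptyset\ne A'\subset A}(-1)^{|A'|-1}[E_{A'}].\]
\end{thm}

For an $\Omega$-variety $V$, we put
\[\mu_\Omega(V)=\mu(\Vol(V))\in\Z[r,s].\]
This is a stable birational invariant, and it is multiplicative in products.

\begin{lemma}\label{l:bounds}
Let $V$ be a rationally connected $\Omega$-variety.
\begin{enumerate}
\item The polynomial $\mu_\Omega(V)$ is non-zero, and its degree in $r$ is at most $\dim V$.
\item If $V$ is the base change of a complex variety, then $\mu_\Omega(V)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a semistable model $\sX$, with special fibre $\sX_0$. Its strata have dimension at most $\dim V$, which gives the bound on the degree. The Mayer--Vietoris resolution of $\sO_{\sX_0}$ and the flatness of $\sX$ give
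\[\mu_\Omega(V)(1,1)=\sum_{A'}(-1)^{|A'|-1}\chi(E_{A'},\sO)=\chi(\sX_0,\sO)=\chi(\sX_\Omega,\sO)=1.\]

(2) Use a constant model and Proposition \ref{p:mu}.
\end{proof}

\section{A degeneration of $X_F$}\label{s:degeneration}

\subsection{Statement}
The definition of $X_F$ makes sense over any field, for $F$ absolutely irreducible, and commutes with field extensions. This section is devoted to the following computation.

\begin{prop}\label{p:degeneration}
Let $k_0\subset\C$ be a countable subfield. There is a polynomial $G=\sum_{j=0}^5 f_j(x,y)u^j$ over $\Omega$, with $\deg f_j\le5$, whose $126$ coefficients are algebraically independent over $k_0$ and such that
\[\mu_\Omega(X_G)=1-2r+2rs.\]
\end{prop}

The proof is completed in \S\ref{ss:strata}.

\subsection{The universal torus}
Let $H=\P^5$ be the space of binary quintics up to scalars, and let $U\subset H$ be the open subset where the roots are distinct. The roots form an \'etale cover of $U$ of degree $5$. Its Galois closure $\hat U\to U$, the space of ordered $5$-tuples of distinct points of $\P^1$, is irreducible and has group $\fS_5$.

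Let $\sT\to U$ be the norm one torus of the cover of degree $5$. By resolution of singularities, choose a smooth projective complex variety $Y$ containing $\sT$ as a dense open subset, such that $\sT\to U$ extends to a morphism $Y\to H$. We have $\dim Y=9$.

For $F=\sum f_ju^j$, the variety $X_F$ is birational to the pull-back of $\sT$ by the rational map $(f_0:\dots:f_5):\P^2\dashrightarrow H$.

\subsection{Degeneration of the base}
Choose complex polynomials $q,\ l_0,\dots,l_5,\ g_0,\dots,g_5$ in $x,y$ with
\[\deg q=4,\qquad\deg l_j=1,\qquad\deg g_j=5,\]
whose coefficients, taken all together, are algebraically independent over $k_0$. We also view them as forms on $\P^2$. Put
\[f_j=q\,l_j+\tau g_j,\qquad G=\sum_j f_ju^j.\]
The coefficients of the $g_j$ are algebraically independent over the field generated by $k_0$, $\tau$ and the coefficients of $q$ and the $l_j$. Hence the coefficients of $G$ are algebraically independent over $k_0$.

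Let $D\subset\P^2$ be the smooth quartic $q=0$. Let $\sB$ be the blow-up of $\P^2_{\C[[\tau]]}$ along the curve $q=\tau=0$. It is regular, and its special fibre is a reduced divisor $B+P$ with strict normal crossings. Here $B\simeq\P^2$, the exceptional divisor $P$ is a $\P^1$-bundle over $D$, and $B\cap P$ is identified with $D$.

The $f_j$ define sections of the line bundle $\sO(5)(-P)$ on $\sB$. Their restrictions to $B$ are the $l_j$. Their restrictions to the fibre of $P$ over $\xi\in D$ are the linear forms
\[l_j(\xi)\,w_0+g_j(\xi)\,w_1,\]
in suitable homogeneous coordinates $(w_0:w_1)$. For fixed $\xi$, the condition that the vectors $(l_j(\xi))_j$ and $(g_j(\xi))_j$ be linearly dependent has codimension $5$. As our data are generic, it holds for no $\xi\in D$. Likewise the $l_j$ have no common zero on $B$. The six sections thus have no common zero on the special fibre, hence none on $\sB$ by properness. We obtain a morphism
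\[\phi:\sB\to H.\]
For $S\in\{B,P,D\}$, put $Y_S=S\times_HY$.

\begin{lemma}\label{l:kleiman}
The data can be chosen so that, in addition, each $Y_S$ is a smooth variety of dimension $\dim S+4$ in which $S\times_H\sT$ is dense.
\end{lemma}

\begin{proof}
Applying $\gamma\in\GL_6(\C)$ to the vectors $(l_j)$ and $(g_j)$ replaces $\phi$ by $\gamma\circ\phi$. We apply Kleiman's transversality theorem \cite[Theorem 2]{Kle} to $Y\to H$ and to the components of $Y\setminus\sT$. For $\gamma$ in a dense open subset of $\GL_6$, it shows that each $Y_S$ is smooth of pure dimension $\dim S+4$, and that $S\times_H(Y\setminus\sT)$ has smaller dimension. The scheme $Y_S$ is non-empty because $Y\to H$ is surjective. So $S\times_H\sT$ is dense in $Y_S$. It is irreducible, being a torus over an open subset of $S$.

Since $\GL_6(\Q)$ is Zariski dense, we can take $\gamma$ with rational entries. Such a $\gamma$ preserves the algebraic independence of the coefficients over $k_0$.
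\end{proof}

From now on we fix such data.

\begin{lemma}\label{l:semistable}
The scheme $\sX=\sB\times_HY$ is a semistable model of $X_G$. Its special fibre is $Y_B+Y_P$, and $Y_B\cap Y_P=Y_D$.
\end{lemma}

\begin{proof}
Inside the regular scheme $\sB\times Y$, the subscheme $\sX$ is the inverse image of the diagonal of $H\times H$, so it is locally defined by five equations. Consider a closed point of the special fibre of $\sX$, and let $S$ be the smallest of $B,P,D$ containing its image in $\sB$. Near this point, $S\times Y$ is defined by one or two regular parameters whose product is $\tau$. By Lemma \ref{l:kleiman}, the five equations define a smooth subscheme of codimension $5$ in $S\times Y$. Hence these six or seven functions are part of a regular system of parameters of $\sB\times Y$.

It follows that, along its special fibre, $\sX$ is regular and flat over $\C[[\tau]]$, and that this fibre is the reduced strict normal crossings divisor $Y_B+Y_P$. By properness, $\sX$ is regular and flat everywhere.

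The special fibre is reduced and connected, so $\sX_\Omega$ is connected. Being smooth, it is irreducible. It contains the pull-back of $\sT$ by $(f_0:\dots:f_5)$ as a non-empty open subset, so it is birational to $X_G$.
\end{proof}

\subsection{Monodromy on the strata}
Put $\kappa=\C(D)$, and let $\xi\in\A^2(\kappa)$ be the generic point of $D$. Then $\C(P)=\kappa(w)$, and the restriction of $\phi$ to the generic fibre of $P\to D$ is the line
\begin{equation}\label{eq:line}
w\mapsto\bigl(l_j(\xi)+w\,g_j(\xi)\bigr)_j.
\end{equation}

\begin{lemma}\label{l:monodromy}
The pull-back of $\hat U\to U$ to $D$ is irreducible. Its pull-back to the line \eqref{eq:line} is irreducible over $\ol\kappa$.
\end{lemma}

\begin{proof}
We use Bertini's theorem in the following form \cite[Th\'eor\`eme 6.3]{Jou}: if a variety maps to a projective space with image of dimension at least $2$, then the inverse image of a general hyperplane is geometrically irreducible. By repeated application, the inverse images in $\hat U$ of a plane and of a line of $H$ are geometrically irreducible when these are generic over $\Q$.

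The plane $\phi(B)$ is generic over $\Q$. The quartic $D\subset B$ is generic over the field generated by the coefficients of the $l_j$. One more application of Bertini's theorem, to the system of plane quartics, gives the first assertion.

For the second, let $k_1\subset\C$ be the algebraic closure of the field generated by the coefficients of $q$. The subfields $\C$ and $k_1(\xi)$ of $\kappa$ are linearly disjoint over $k_1$. So the coefficients of the $l_j$ and $g_j$ remain algebraically independent over $k_1(\xi)$, and so do the twelve elements $l_j(\xi),g_j(\xi)$. Thus the line \eqref{eq:line} is generic over $\Q$.
\end{proof}

\subsection{Proof of Proposition \ref{p:degeneration}}\label{ss:strata}
By Theorem \ref{t:vol} and Lemma \ref{l:semistable},
\[\mu_\Omega(X_G)=\mu(Y_B)+\mu(Y_P)-\mu(Y_D).\]

The variety $Y_B$ is birationally a torus over $\P^2$. It is rationally connected by \cite[Corollary 1.3]{GHS}, so $\mu(Y_B)=1$.

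By Lemma \ref{l:monodromy}, the generic fibre of $Y_D\to D$ is birational to $T_E$ for a full extension $E/\kappa$, and the generic fibre of $Y_P\to D$ satisfies the hypothesis of Proposition \ref{p:pencil}. Both fibres are rationally connected, and $D$ has genus $3$. Hence $\kappa_{Y_D}=\kappa_{Y_P}=\kappa$, and
\[\delta(Y_D)=\delta(Y_P)=1.\]
Corollary \ref{c:nu-torus} and Proposition \ref{p:pencil} give
\[\nu(Y_D)=1,\qquad\nu(Y_P)=0.\]
Finally, a surjective morphism $f$ of smooth projective complex varieties with rationally connected general fibre satisfies $Rf_*\sO=\sO$ \cite[Theorem 7.1]{KolHDI}. So
\[\chi(Y_D)=\chi(Y_P)=\chi(D)=-2.\]
Therefore $\mu(Y_P)=-2r$ and $\mu(Y_D)=-2rs$, which gives the stated formula.\qed

\section{Independence}\label{s:proof}

\subsection{Removing the non-uniruled part}

\begin{lemma}\label{l:iterate}
Let $W,Z,Z'$ be complex varieties, with $Z$ and $Z'$ rationally connected, and suppose that $W\times Z\sim W\times Z'$. Put $\kappa=\kappa_W$. Then there are rationally connected $\kappa$-varieties $W_0,W_1,W_2,\dots$, all of the same dimension, such that
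\[W_0\times Z_\kappa^n\sim W_n\times (Z'_\kappa)^n\quad\text{over $\kappa$, for all $n\ge0$.}\]
\end{lemma}

\begin{proof}
Choose a $\C$-isomorphism
\[\theta:\C(W\times Z'\times\P^{m'})\to\C(W\times Z\times\P^m).\]
On both sides, the function field of the maximal rationally connected quotient is $\kappa$. By uniqueness, $\theta$ restricts to a $\C$-automorphism $\sigma$ of $\kappa$. Let $W_n$ be the base change of $W_\eta$ along $\sigma^n:\kappa\to\kappa$. Since $\sigma$ is $\C$-linear, base change along $\sigma$ does not alter $Z_\kappa$ and $Z'_\kappa$. Hence $\theta$ gives
\[W_0\times Z_\kappa\sim W_1\times Z'_\kappa\]
over $\kappa$. Base change along $\sigma^n$ yields $W_n\times Z_\kappa\sim W_{n+1}\times Z'_\kappa$, and the lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (2)}
Suppose that $a_i\ne b_i$ for some index, which we call $0$. By symmetry we may assume $a_0>b_0$. Replacing $W$ by $W\times X_0^{b_0}$, we may further assume that $b_0=0$ and $a:=a_0>0$. Put
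\[Z_1=\prod_{i\ne0}X_i^{a_i},\qquad Z=X_0^a\times Z_1,\qquad Z'=\prod_{i\ne0}X_i^{b_i}.\]
These varieties are rationally connected, by Theorem \ref{t:main} (1) and Lemma \ref{l:retract}. Let $\kappa$ and the $W_n$ be given by Lemma \ref{l:iterate}, and let $e$ be the common dimension of the $W_n$.

Let $k_0\subset\C$ be the field generated by the coefficients of the finitely many $F_i$ which occur in $Z_1$ or $Z'$. Choose $G$ as in Proposition \ref{p:degeneration}. The coefficients of $F_0$ are algebraically independent over $k_0$, and so are those of $G$. Let $k_0'\subset\C$ be generated over $k_0$ by the former. There is then an embedding $k_0'\to\Omega$ which is the identity on $k_0$ and carries $F_0$ to $G$. The field $k_0'$ is countable, $\kappa$ and $\Omega$ both have cardinality $2^{\aleph_0}$, and $\Omega$ is algebraically closed. So this embedding extends to an embedding
\[\iota:\kappa\to\Omega.\]
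(It is not $\C$-linear.)

Base change along $\iota$ carries $(X_0)_\kappa$ to $X_G$. Since $Z_1$ and $Z'$ are defined over $k_0$, it carries $(Z_1)_\kappa$ and $Z'_\kappa$ to the constant varieties $(Z_1)_\Omega$ and $Z'_\Omega$. Thus, over $\Omega$,
\[\iota^*W_0\times X_G^{an}\times(Z_1)_\Omega^n\ \sim\ \iota^*W_n\times(Z'_\Omega)^n.\]
Apply $\mu_\Omega$. By Lemma \ref{l:bounds} (2) and Proposition \ref{p:degeneration},
\[\mu_\Omega(\iota^*W_0)\cdot(1-2r+2rs)^{an}=\mu_\Omega(\iota^*W_n)\]
in the domain $\Z[r,s]$. By Lemma \ref{l:bounds} (1), the left side is non-zero of degree at least $an$ in $r$, while the right side has degree at most $e$ in $r$. For $n>e$ this is a contradiction.\qed

\subsection{Proof of Corollary \ref{c:main}}
Write $K=\C(W)$, choose a generic family with $|I|=2^{\aleph_0}$, and put $L_i=\C(W\times X_i)$. The field $(L_i)_\infty$ is the fraction field of $K\otimes_\C\C(X_i)_\infty$. By Theorem \ref{t:main} (1), it is isomorphic to $K_\infty$. By Theorem \ref{t:main} (2), no two of the fields $K$ and $L_i$ ($i\in I$) are stably isomorphic.\qed

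\appendix

\section{Counting quotients of a lattice}\label{s:lattices}

We collect here the algebra needed to define the invariant $\nu$.

\subsection{Similarity}
Let $\Gamma$ be a profinite group. A \emph{$\Gamma$-lattice} is a free abelian group of finite rank with a continuous action of $\Gamma$. It is a \emph{permutation lattice} if it has a $\Gamma$-stable basis. Two lattices $M,M'$ are \emph{similar} if $M\oplus Q\simeq M'\oplus Q'$ for some permutation lattices $Q,Q'$.

Let $Q$ be a permutation lattice. Then $H^1(\Gamma,Q)=0$. If $N\subset\Gamma$ is an open normal subgroup, then $Q^N$ is a permutation $\Gamma/N$-lattice, with basis the sums over the $N$-orbits. Hence the group $H^1(\Gamma,M)$ and the similarity class of the $\Gamma/N$-lattice $M^N$ depend only on the similarity class of $M$.

\begin{defn}
Let $G$ be a group isomorphic to $\fS_5$. A $G$-lattice is \emph{essential} if it is not similar to a lattice on which the derived subgroup $\fA_5$ acts trivially.
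\end{defn}

Every non-trivial normal subgroup of $\fS_5$ contains $\fA_5$. So a lattice on which $\fA_5$ acts non-trivially is faithful. In particular, essential lattices are faithful.

\begin{lemma}\label{l:essential}
Let $\Phi$ be an $\fS_5$-lattice which is not similar to $0$ and satisfies $H^1(\fS_5,\Phi)=0$. Then $\Phi$ is essential.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is similar to a lattice $\Psi$ on which $\fA_5$ acts trivially. Inflation is injective in degree $1$, so $H^1(\fS_5/\fA_5,\Psi)=0$. A lattice for the group of order $2$ is a direct sum of trivial, sign and regular lattices, and the vanishing of $H^1$ excludes the sign lattice. So $\Psi$ is a permutation lattice, and $\Phi$ is similar to $0$.
\end{proof}

\subsection{The invariant $\nu$}

\begin{defn}\label{d:nu}
For a $\Gamma$-lattice $M$, let $\Sigma(M)$ be the set of open normal subgroups $N\subset\Gamma$ such that $\Gamma/N\simeq\fS_5$ and $M^N$ is an essential $\Gamma/N$-lattice. We put $\nu(M)=|\Sigma(M)|$.
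\end{defn}

\begin{prop}\label{p:nu}\
\begin{enumerate}
\item The number $\nu(M)$ is finite and depends only on the similarity class of $M$. It vanishes if $M$ is similar to $0$.
\item If $M$ is the pull-back of an essential lattice along a continuous surjection $\Gamma\to\fS_5$, then $\nu(M)=1$.
\item Let $\Gamma\to\Gamma_1\times\Gamma_2$ be a surjection of profinite groups, and let $M_i$ be a $\Gamma_i$-lattice. Then the $\Gamma$-lattice $M=M_1\oplus M_2$ satisfies
\[\nu(M)=\nu(M_1)+\nu(M_2),\]
where $\nu(M_i)$ is computed with respect to $\Gamma_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0$ be the kernel of the action of $\Gamma$ on $M$. If $N\in\Sigma(M)$, then $\Gamma/N$ acts faithfully on $M^N$, so $N\supset N_0$. Since $N_0$ is open, $\Sigma(M)$ is finite. The rest of (1) follows from the similarity invariance of $M^N$. In the situation of (2), $N_0$ has index $120$, so $\Sigma(M)=\{N_0\}$.

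For (3), let $H_i$ be the kernel of $\Gamma\to\Gamma_i$. If $N\in\Sigma(M)$, the derived subgroup of $\Gamma/N$ acts non-trivially on $M_i^N$ for some $i$. Then $M_i^N$ is faithful, whence $H_i\subset N$. The surjectivity onto $\Gamma_1\times\Gamma_2$ gives $H_1H_2=\Gamma$. So each $N\in\Sigma(M)$ contains exactly one of $H_1$ and $H_2$.

Now let $N\supset H_1$ be any open normal subgroup with quotient $\fS_5$. Since $H_1$ maps onto $\Gamma_2$, the lattice $M_2^N=M_2^{\Gamma_2}$ has trivial action. Hence $M^N$ is similar to $M_1^{N/H_1}$. Thus $N\mapsto N/H_1$ is a bijection from the set of elements of $\Sigma(M)$ containing $H_1$ onto $\Sigma(M_1)$. The same holds with the indices exchanged, which proves (3).
\end{proof}

\end{document}
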